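\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Aff{\mathbb{A}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\newcommand\QQQ{\mathcal{Q}}
\newcommand\PPP{\mathcal{P}}
\newcommand\sV{\mathsf{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Universal torsors and triality]{Universal torsors over Del Pezzo surfaces and triality}
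\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal torsor of a Del Pezzo surface $S$ of degree $2$ lies in the cone over the Freudenthal variety. We show that the quotient of this cone by the N\'eron--Severi torus is birational to a moduli space attached to $S$: it parametrizes $\Spin_8$-bundles of charge $4$ up to triality. A general such bundle is determined, up to triality, by the conics on which it is non-trivial, and the equations of the Freudenthal variety are the only constraints on these conics. For a cubic surface, the corresponding moduli space is birational to a torsor under a torus, which is trivial exactly when the surface has a universal torsor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth Del Pezzo surface of degree $d$ over a field $k$ of characteristic zero, with N\'eron--Severi torus $T$. One approach to Manin's conjecture lifts the rational points of $S$ to a universal torsor and works with the equations of the torsor. It has succeeded for the split quintic surface \cite{Bre} and for many singular surfaces, such as the quartic of type $\mathbf D_4$ \cite{DT}; see \cite{Zhao} for recent work on Cayley's cubic. For smooth surfaces with $d\le 3$ the conjecture is open. Derenthal and Tschinkel end \cite{DT} with $81$ quadrics for the torsor of a cubic surface, which show how quickly the equations become complicated.

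There is a structure behind these equations. For $d=5$ the torsor is open in the cone over the Grassmannian $\mathrm{Gr}(2,5)$ \cite{Sko}. Batyrev predicted that in lower degree it still lies in the cone over a homogeneous space, listed in Table~\ref{tab}. This is proved in \cite{Der} and \cite{SS07}; see also \cite{SX}.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
degree & lines & group & homogeneous space & $\dim(\text{cone}/T)$\\
\hline\hline
5 & 10 & $\mathbf A_4$ & Grassmannian & 2\\
4 & 16 & $\mathbf D_5$ & spinor variety & 5\\
3 & 27 & $\mathbf E_6$ & Cayley plane & 10\\
2 & 56 & $\mathbf E_7$ & Freudenthal variety & 20\\
\hline
\end{tabular}
\smallskip
\caption{Homogeneous spaces containing universal torsors}\label{tab}
\end{table}

For $d=5$ the quotient of the cone by $T$ is the surface itself. For $d=2$ it has dimension $20$, and one would like to know what its other points mean in terms of $S$. We answer this question. Our results concern the geometry of the torsor and of the spaces around it. They fall short of a new case of Manin's conjecture.

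From now on $d\in\{2,3\}$. Let $\LL$ be the set of lines, that is, $(-1)$-curves, on $\bar S=S\times_k\bar k$. Let $x_\ell$ be the element of the Cox ring vanishing on $\ell\in\LL$. A conic fibration $\pi:\bar S\to\PP^1$ has $8-d$ singular fibres $\ell+\ell'$. The products $x_\ell x_{\ell'}$ lie in the two-dimensional space $H_\pi$ of sections of the fibre class. We identify an effective divisor $J=\sum t_i$ on $\PP^1$ with the form $s\mapsto\prod s(t_i)$ on $H_\pi$, which is defined up to a scalar.

We say that $\theta\in\Gm^{\LL}$ \emph{represents} a collection $(J_\pi)_\pi$ of divisors if, after scaling the forms $J_\pi$,
\begin{equation}\label{eq:rep}
\theta_\ell\theta_{\ell'}=J_\pi(x_\ell x_{\ell'})
\end{equation}
for every $\pi$ and every singular fibre $\ell+\ell'$ of $\pi$. Let $V\subset\Gm^\LL$ be the set of vectors representing some collection of divisors of degree $4$. The quotient $V/T$ is defined over $k$ in a natural way (Section~\ref{sec:geometry}).

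Let $M$ be the moduli space of vector bundles $W$ on $\bar S$ of rank $8$ with $c_2(W)=8$ which are slope stable with respect to $-K_S$, trivial on every line, and \emph{orthogonal}, i.e., admit a non-degenerate symmetric bilinear form. Such a bundle comes from a $\Spin_8$-bundle, said to have \emph{charge} $c_2(W)/2=4$. It therefore has two half-spin bundles $W^+$ and $W^-$. Write $J_\pi(W)$ for the set of $t\in\PP^1$ such that $W$ is non-trivial on the conic $\pi^{-1}(t)$.

\begin{theorem}\label{thm:main}
Let $S$ be a smooth Del Pezzo surface of degree $2$ or $3$.
\begin{enumerate}
\item For general $W\in M$, each $J_\pi(W)$ consists of four points. The collection $(J_\pi(W))_\pi$ is represented by a vector of $V$, unique up to $T$.
\item If $d=3$, then $V=\Gm^{27}$. If $d=2$, then after rescaling the coordinates, $V$ is the intersection of $\Gm^{56}$ with the cone over the Freudenthal variety.
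\item The resulting map $\vartheta:M\dashrightarrow V/T$ is defined over $k$ and is dominant of degree $3$. Its general fibre is $\{W,W^+,W^-\}$.
\end{enumerate}
\end{theorem}

Thus $V/T$ is birationally the moduli space of $\Spin_8$-bundles of charge $4$ modulo triality. This allows us to describe the rational points of that moduli space.

\begin{cor}\label{cor}
If $d=3$, then $V/T$ is a torsor under a torus, and it has a $k$-point if and only if $S$ has a universal torsor over $k$. If $d=2$, then $V/T$ always has a $k$-point. If moreover $k$ is a number field, its $k$-points are dense in the Brauer--Manin set of any smooth compactification.
\end{cor}

The closest earlier work is that of Serganova and Skorobogatov \cite{SS07,SS10}. They introduced coordinatewise products of points of the torsor and related them to the homogeneous space. Part (2) is closely related to their results, although we prove it directly. The idea of describing a bundle by the rational curves on which it jumps goes back to Barth \cite{Bar}. Orthogonal bundles on $\PP^2$ were studied by Hulek \cite{Hul} and by Abuaf and Boralevi \cite{AB}. The choice of the group is in line with the fact that four general extremal elements generate a Lie algebra of dimension $28$ \cite{CSUW}, which we do not use.

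In Section~\ref{sec:geometry} we discuss the condition \eqref{eq:rep}. In Section~\ref{sec:freudenthal} we compare $V$ with the Freudenthal variety, and in Section~\ref{sec:bundles} we construct $\vartheta$. Section~\ref{sec:invariants} contains the main computation: the degree of $\vartheta$ is the degree of Fricke's cubic relation between traces of $2\times2$ matrices. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Corollary~\ref{cor} in Section~\ref{sec:points}.

\section{Geometric background}\label{sec:geometry}

Until Section~\ref{sec:points} we work over $\bar k$ and write $S$ for $\bar S$. Choose a blow-down $b:S\to\PP^2=\PP(\sV)$, where $\dim\sV=3$. It contracts lines $E_i$ to points represented by vectors $p_i\in\sV$. For $P\in\sV$ we put $x_{E_i}(P)=1$. For the other lines, $x_\ell(P)$ is the equation of the plane curve $b(\ell)$ evaluated at $P$. If $P_1,\dots,P_m$ lie on none of these curves, then
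\begin{equation}\label{eq:points}
\Big(\prod_i x_\ell(P_i)\Big)_\ell\quad\text{represents}\quad\Big(\sum_i\pi(P_i)\Big)_\pi .
\end{equation}
For $d=3$ the lines are the $E_i$, the lines $\ell_{ij}$ through $p_i,p_j$, and the conics $Q_j$ through all the points except $p_j$.

For $d=2$ we fix a line $E$ and contract it to a point $p$ of a cubic surface $S_3$. For a line $\ell$ of $S_3$, let $\pi_\ell$ be the pencil of conics residual to $\ell$. Its singular fibres on $S_3$ are the five pairs $a+a'$ coplanar with $\ell$. On $S$ it has the sixth singular fibre $E+\ell^*$, where $*$ denotes the Geiser involution. The $56$ lines of $S$ are $E$, the $\ell$, the $\ell^*$, and $E^*$. The Geiser image $\pi_\ell^*$ of $\pi_\ell$ has the singular fibres $a^*+a'^*$ and $E^*+\ell$.

\begin{lemma}\label{lem:torus}
The map $\theta\mapsto(\theta_\ell\theta_{\ell'})$ induces a closed embedding of tori
\[\QQQ:=\Gm^\LL/T\longrightarrow\PPP:=\prod_\pi\big(\Gm^{8-d}/\Gm\big).\]
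In particular, a vector representing a given collection is unique up to $T$.
\end{lemma}

\begin{proof}
We must show that the kernel of $\ZZ^\LL\to\Pic(S)$ is generated by the differences of two singular fibres of the same fibration. Work modulo these differences, first with $d=3$. The pencils of lines through the $p_i$ show that $\ell_{ij}+E_i+E_j$ is independent of $i,j$. The pencils of conics through four points show that $Q_j+E_i$ is a sum of two of the lines $\ell_{mn}$. Hence the quotient is generated by seven elements. It surjects onto $\Pic(S)\cong\ZZ^7$, so it is isomorphic to it.

For $d=2$, the pencils $\pi_\ell$ and $\pi_\ell^*$ express $\ell^*$ and $E^*$ through $E$ and the lines of $S_3$. The quotient is then generated by eight elements, and we conclude as before.
\end{proof}

For divisors of degree $m$, the factor of $\PPP$ indexed by $\pi$ has an intrinsic description. It consists of the tuples of non-zero vectors in the fibres of $\OO(m)$ at the critical values of $\pi$, up to a common scalar. This gives a $k$-structure on $\PPP$, depending on $m$.

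Let $Q$ be the $k$-torus with character group $\ker(\ZZ^\LL\to\Pic(S))$. By \eqref{eq:points}, $\QQQ$ is the $Q$-orbit containing the images of all the collections $(m\,\pi(P))_\pi$, so it is Galois stable. We write $\QQQ^{(m)}$ for the resulting $Q$-torsor over $k$. The subset $V/T\subset\QQQ^{(4)}$ is Galois stable too.

Let $s_1,\dots,s_n$ be pairwise independent vectors in a two-dimensional space with determinant $[\,,\,]$. By Lagrange interpolation, the values of forms $J$ of degree $n-2$ satisfy exactly one linear relation,
\begin{equation}\label{eq:lagrange}
\sum_{i}\frac{J(s_i)}{\prod_{j\ne i}[s_i,s_j]}=0,
\end{equation}
and the values of forms of degree $n-1$ satisfy none. Therefore $V=\Gm^{27}$ for $d=3$. For $d=2$, the set $V$ is cut out by one quadric for each conic fibration.

Since powers of linear forms span all forms, \eqref{eq:lagrange} is also the only linear relation between the elements $s_i^{n-2}$ of the symmetric algebra. We use this repeatedly.

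\section{The Freudenthal variety}\label{sec:freudenthal}

Cartan's cubic form is
\[N=\Pf(a)-\xi^{\mathsf T}a\,\eta,\]
where $a$ is a skew $6\times6$ matrix and $\xi,\eta$ are vectors. We attach the variables $\xi_i,a_{ij},\eta_j$ to the lines $E_i,\ell_{ij},Q_j$ of a cubic surface and denote them collectively by $y=(y_\ell)$. The monomials of $N$ correspond to the $45$ coplanar triples of lines.

Let $y^\#$ be the gradient of $N$. There is a cubic form $N^*$ with the same monomials such that
\begin{equation}\label{eq:adjoint}
(\partial_\ell N^*)(y^\#)=N(y)\,y_\ell .
\end{equation}
This is the adjoint identity of the exceptional Jordan algebra \cite{Jac}. The cone $\mathcal F\subset\Aff^{56}$ over the Freudenthal variety is the closure of
\begin{equation}\label{eq:F}
\{(\lambda,\ y,\ y^\#/\lambda,\ N(y)/\lambda^2)\mid\lambda\neq0\};
\end{equation}
see \cite{LM}. It is irreducible of dimension $28$.

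\begin{lemma}\label{lem:cartan}
Let $d=3$. After rescaling the variables of $N$, each $\partial_\ell N$ is a non-zero multiple of the quadric obtained from \eqref{eq:lagrange} for the pencil $\pi_\ell$ by writing $y_ay_{a'}$ for $J(x_ax_{a'})$.
\end{lemma}

\begin{proof}
The derivative $\partial_\ell N$ is a non-zero combination of the five products $y_ay_{a'}$. By the uniqueness of \eqref{eq:lagrange}, it suffices to find non-zero constants $c_\ell$ such that the gradient of $N$ vanishes at $(c_\ell x_\ell(P)^3)_\ell$ for all $P$.

Write $[ijP]=\det(p_i,p_j,P)$ and $[ijm]=\det(p_i,p_j,p_m)$. Put
\[\xi=(1,\dots,1),\qquad a_{ij}=\frac{[ijP]^3}{\prod_{m\ne i,j}[ijm]}.\]
The matrix $a$ is skew. Applying \eqref{eq:lagrange} in $\sV/\langle p_i\rangle$ gives $a\xi=0$, and so $\Pf(a)=0$.

Let $a^\#$ be the skew matrix with entries $\partial\Pf/\partial a_{ij}$. It is either zero, or of rank two with image $\ker a$. In both cases $a^\#\wedge\xi=0$, that is,
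\begin{equation}\label{eq:cocycle}
a^\#_{ij}+a^\#_{jm}+a^\#_{mi}=0 .
\end{equation}

Let $q_j$ be the equation of $b(Q_j)$ with $q_j(p_j)=1$. The singular conics
\[D_1=[12P][34P],\quad D_2=-[13P][24P],\quad D_3=[14P][23P]\]
have sum zero. Moreover $D_s=\alpha_sq_5+\beta_sq_6$, where $\alpha_s=D_s(p_5)$ and $\beta_s=D_s(p_6)$. Direct substitution gives
\[[123][124][134][234]\;a^\#_{56}=\sum_{s=1}^3\frac{D_s^3}{\alpha_s\beta_s}
=\Big(\sum_s\frac{\alpha_s^2}{\beta_s}\Big)q_5^3+\Big(\sum_s\frac{\beta_s^2}{\alpha_s}\Big)q_6^3 ,\]
because $\sum\alpha_s=\sum\beta_s=0$. Both coefficients on the right are non-zero, since the cubes of four distinct members of a pencil are linearly independent. In the same way, every $a^\#_{ij}$ is a combination of $q_i^3$ and $q_j^3$ with non-zero coefficients.

The $q_j^3$ are linearly independent. Hence \eqref{eq:cocycle} forces $a^\#_{ij}=\eta_j-\eta_i$, where $\eta_j=c_jq_j^3$ with $c_j\ne0$. Finally, $aa^\#=0$ and $a\xi=0$ give $a\eta=0$. The equations $a\xi=a\eta=0$ and $a^\#_{ij}=\xi_i\eta_j-\xi_j\eta_i$ say that the gradient of $N$ vanishes.
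\end{proof}

\begin{lemma}\label{lem:contained}
Let $d=2$. After rescaling the coordinates, $V$ is contained in the set \eqref{eq:F}. Forgetting the coordinates $\theta_E,\theta_{\ell^*},\theta_{E^*}$ induces an injective map from $V/T$ to the torus $\QQQ$ of $S_3$.
\end{lemma}

\begin{proof}
Take $N$ as in Lemma~\ref{lem:cartan} for $S_3$, and rescale $N^*$ accordingly. For $\theta\in V$ put $\lambda=\theta_E$, and $y_a=\theta_a/x_a(p)$ for the lines $a$ of $S_3$.

In the pencil $\pi_\ell$, the section $s_0=x_Ex_{\ell^*}$ is the one vanishing at $p$. Hence $[s,s_0]$ is a fixed non-zero multiple of $s(p)$. The six-term relation \eqref{eq:lagrange} therefore says that $\lambda\theta_{\ell^*}$ is a fixed non-zero multiple of $\partial_\ell N(y)$. After rescaling the coordinates $\theta^*=(\theta_{\ell^*})_\ell$, we have $\theta^*=y^\#/\lambda$. By \eqref{eq:adjoint},
\begin{equation}\label{eq:last}
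\lambda^2\,(\partial_\ell N^*)(\theta^*)=N(y)\,y_\ell\qquad\text{on }V.
\end{equation}

Apply \eqref{eq:last} to the vector of fourth powers of the Cox coordinates, which lies in $V$ by \eqref{eq:points}. Then $(\partial_\ell N^*)(\theta^*)$ becomes a combination of the five elements $(x_{a^*}x_{a'^*})^4$ of $\Sym^4H_{\pi_\ell^*}$. By \eqref{eq:last} it vanishes to order at least four along $\ell$. It is therefore equal to $c\,(x_\ell x_{E^*})^4$ for a constant $c$.

By uniqueness, this linear relation between six fourth powers is \eqref{eq:lagrange} for $\pi^*_\ell$. Thus $c\ne0$, and $(\partial_\ell N^*)(\theta^*)=c\,\theta_\ell\theta_{E^*}$ on all of $V$. Comparing with \eqref{eq:last}, we see that $\theta_{E^*}$ is a fixed non-zero multiple of $N(y)/\lambda^2$.

In particular $\theta$ is determined by $(\lambda,y)$. The torus $T$ acts on $(\lambda,y)$ as the product of $\Gm$ and the N\'eron--Severi torus of $S_3$. This proves the last assertion.
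\end{proof}

\section{Orthogonal bundles}\label{sec:bundles}

Identify $\sV$ with $\Hom(\OO(-1),\Omega(1))$ on $\PP^2$. The cokernel of the map given by $P\neq0$ is the ideal sheaf $I_P$. For an $8\times8$ matrix $A$ with entries in $\sV$, put
\[W_A=\operatorname{coker}\big(A:\OO(-1)^8\to\Omega(1)^8\big).\]
We use the following result of Abuaf and Boralevi \cite{AB}, in the case $r=n=8$.

\begin{quote}
The stable orthogonal bundles on $\PP^2$ of rank $8$ with $(c_1,c_2)=(0,8)$ which are trivial on a general line form an irreducible moduli space of dimension $20$. They are the $W_A$, for $A$ in a dense open subset of the space $\mathcal A$ of skew matrices, taken modulo the action $A\mapsto gAg^{\mathsf T}$ of $\GL_8$.
\end{quote}

\begin{lemma}\label{lem:M}
The map $A\mapsto b^*W_A$ identifies $M$ birationally with $\mathcal A/\GL_8$.
\end{lemma}

\begin{proof}
A bundle $W$ trivial on the $E_i$ is the pull-back of a unique bundle on $\PP^2$ \cite{Sch}. Suppose $W$ is trivial on all lines. A saturated subsheaf with first Chern class $D$ then has $D\cdot\ell\le0$ for every $\ell$. The lines generate $\Pic(S)$ and their sum is a positive multiple of $-K_S$. Hence $-K_S\cdot D\le0$, with equality only for $D=0$.

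A subsheaf with $D=0$ gives a subsheaf of degree zero on $\PP^2$. Conversely, the saturated pull-back of a subsheaf of degree zero on $\PP^2$ has effective first Chern class. So $W$ is stable if and only if the bundle on $\PP^2$ is. It remains to see that $b^*W_A$ is trivial on all lines for general $A\in\mathcal A$. This follows from \eqref{eq:diag} below.
\end{proof}

The bundles $b^*\OO(-1)$ and $b^*\Omega(1)$ are subbundles of trivial bundles and have the same determinant. After restriction to a line $\ell$ and twisting by $\OO_\ell(-1)$, they have no sections, and their groups $H^1$ have the same dimension.

For any matrix $A$, skew or not, let $\Theta_\ell(A)$ be the determinant of the map induced by $A$ on these groups. If $W_A$ is locally free of rank $8$, then $\Theta_\ell(A)\ne0$ if and only if $b^*W_A$ is trivial on $\ell$. We have $\Theta_{E_i}=1$.

For any other line, the determinant attached to a single $P\in\sV$ is a form of the same degree as $b(\ell)$, vanishing exactly on $b(\ell)$. We may therefore normalize so that
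\begin{equation}\label{eq:diag}
\Theta_\ell(\operatorname{diag}(P_1,\dots,P_8))=\prod_i x_\ell(P_i).
\end{equation}
Let $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Fix general $P_1,\dots,P_4$ and put $A^\circ=\bigoplus_iP_i\,\epsilon\in\mathcal A$. Up to a matrix in $\SL_8$, this is the diagonal matrix in which each $P_i$ occurs twice. So the open set $\mathcal A^\circ\subset\mathcal A$ on which no $\Theta_\ell$ vanishes contains $A^\circ$.

\begin{lemma}\label{lem:theta}
Theorem~\ref{thm:main}(1) holds. The map $\vartheta$ is induced by the unique morphism $\mathcal A^\circ\to\QQQ$ whose square is the class of $(\Theta_\ell)_\ell$ and whose value at $A^\circ$ is the class of $(\prod_{i=1}^4x_\ell(P_i))_\ell$.
\end{lemma}

\begin{proof}
Given $\pi$, choose a line $\ell_0$ which is a section of $\pi$, and put $G=\OO(-\ell_0)$. This line bundle has no cohomology on any fibre. Thus $A$ induces a map
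\[\delta_\pi(A):R^1\pi_*(b^*\OO(-1)\otimes G)^8\longrightarrow R^1\pi_*(b^*\Omega(1)\otimes G)^8\]
of vector bundles of equal rank, compatibly with base change.

For a single general point $P$, we have $R\pi_*(I_P\otimes G)=\OO_{\pi(P)}[-1]$. So for a general diagonal matrix, $\det\delta_\pi$ has divisor $\sum_{i=1}^8\pi(P_i)$. In particular $\det\delta_\pi(A)$ is always a section of $\OO(8)$.

On a singular fibre $\ell+\ell'$, the sheaf $G$ is an extension of $\OO_\ell(-1)$ and $\OO_{\ell'}(-1)$ in some order. Hence $\delta_\pi(A)$ is block triangular there. Its determinant is $\Theta_\ell(A)\Theta_{\ell'}(A)$, up to a non-zero factor independent of $A$. We fix these factors on one diagonal matrix, using \eqref{eq:points} and \eqref{eq:diag}. It follows that for $A\in\mathcal A^\circ$, the vector $\Theta(A)$ represents the divisors
\[D_\pi(A)=\operatorname{div}\det\delta_\pi(A).\]
These divisors avoid the singular fibres.

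Now let $A\in\mathcal A^\circ$ be general and $W=b^*W_A$. On a smooth fibre $C\cong\PP^1$, the corank of $\delta_\pi(A)$ is $h^0(C,W\otimes\OO_C(-1))$. It is positive exactly when $W|_C$ is non-trivial. Since $W$ is orthogonal and $\OO_C(-1)$ is a theta characteristic, its parity is independent of $C$ \cite{Mum}, and so it is even. Every point of $D_\pi(A)$ thus has multiplicity at least two.

On the other hand $D_\pi(A)$ has at least four distinct points, because $D_\pi(A^\circ)$ has. Therefore $J_\pi(W)$ has four points and $D_\pi(A)=2J_\pi(W)$.

The doubling map on divisors is a closed embedding, so $\frac12D_\pi(A)$ is defined for all $A\in\mathcal A^\circ$. These divisors give a morphism $j:\mathcal A^\circ\to\PPP$ whose square is the class of $\Theta$, which lies in the subtorus $\QQQ$. The $2$-torsion of $\PPP/\QQQ$ is finite, $\mathcal A^\circ$ is connected, and $j(A^\circ)\in\QQQ$ by \eqref{eq:points}. Hence $j$ takes values in $\QQQ$.

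The uniqueness of the square root also follows from connectedness. The uniqueness up to $T$ is Lemma~\ref{lem:torus}.
\end{proof}

\section{Invariants}\label{sec:invariants}

Write $A=A_0e_0+A_1e_1+A_2e_2\in\mathcal A$ in a basis of $\sV$. For a linear form $l$ on $\sV$, put
\[f(l)=\Pf(l_0A_0+l_1A_1+l_2A_2).\]
This is a ternary quartic. A quadratic form $q$ on $\sV$ can be written as $q(u)=\det(u_0S_0+u_1S_1+u_2S_2)$ with symmetric $2\times2$ matrices $S_a$. Put
\[\theta_q=\Pf(A_0\otimes S_0+A_1\otimes S_1+A_2\otimes S_2),\]
with the sign chosen so that $\theta_q(A^\circ)=\prod q(P_i)$.

As a function of the $S_a$, this is an $\mathrm{SO}_3$-invariant of three vectors, of even degree $8$. It is therefore an $\mathrm O_3$-invariant, and so a polynomial of degree $4$ in the coefficients of $q$.

\begin{lemma}\label{lem:h}
There is an identity
\begin{equation}\label{eq:h}
\theta_q=\Phi(f,q)+\disc(q)\sum_{a\le a'}h_{aa'}\,q_{aa'} ,
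\end{equation}
where $\Phi$ is quadratic in $f$ and the six $h_{aa'}$ are $\SL_8$-invariants of $A$ of degree $8$. The degree of $h_{aa'}$ in $A_2$ is $2$ plus the number of indices $a,a'$ equal to $2$.
\end{lemma}

\begin{proof}
Taking the $S_a$ diagonal shows that $\theta_{ll'}=f(l)f(l')$. This expression is symmetric of bidegree $(4,4)$ in $(l,l')$. It can therefore be written as $\Phi(f,ll')$ for a polynomial $\Phi$, which we may take $\GL(\sV)$-invariant by complete reducibility.

The difference $\theta_q-\Phi(f,q)$ is a quartic in $q$ vanishing on all singular conics. It is thus $\disc(q)$ times a linear form in $q$. The degrees follow from invariance under rescaling $e_2$.
\end{proof}

\begin{lemma}\label{lem:degree}
The map $(f,h):\mathcal A/\GL_8\dashrightarrow\PP(1^{15},2^6)$ is dominant of degree~$3$.
\end{lemma}

\begin{proof}
Work in the chart $\Pf(A_0)=1$ and fix a general binary quartic $f(l_0,l_1,0)=\prod_{i=1}^4(l_0+t_il_1)$. A pencil with this Pfaffian has the normal form
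\[A_0=\bigoplus_{i=1}^4\epsilon,\qquad A_1=\bigoplus_{i=1}^4t_i\,\epsilon,\]
with stabilizer $\SL_2^4$. Write $A_2=A_0B$. The matrix $B$ consists of $2\times2$ blocks $B_{ij}$. Here $B_{ii}=z_i$ is a scalar, and $B_{ji}$ is the adjugate of $B_{ij}$. The group $\SL_2^4$ acts on $B$ by conjugation.

Let $R$ be the algebra of functions of $B$ generated by the remaining ten coefficients of $f$ and the six $h_{aa'}$. By \eqref{eq:h} it contains every $\theta_q$. We must show that these sixteen functions define a dominant map of degree $3$ from $\{B\}/\!/\SL_2^4$ to $\Aff^{16}$.

Put
\[d_{ij}=\det B_{ij},\qquad\tau_{ijm}=\tr(B_{ij}B_{jm}B_{mi}).\]
For each of the three unoriented $4$-cycles $\nu=(i,j,m,n)$, put
\[c_\nu=\tr(B_{ij}B_{jm}B_{mn}B_{ni}),\qquad\lambda_\nu=t_it_m+t_jt_n .\]
The invariants of $\SL_2^4$ are generated by traces along closed walks. Hence an invariant of degree at most $3$ in $B$ is a polynomial in $z,d,\tau$. An invariant of degree $4$ is such a polynomial plus a unique linear form in the $c_\nu$, which we call its \emph{$c$-part}. We claim that
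\begin{equation}\label{eq:R}
R=\bar k\Big[z_i,\ d_{ij},\ \tau_{ijm},\ \sum_\nu c_\nu,\ \sum_\nu\lambda_\nu c_\nu\Big].
\end{equation}

\smallskip
\emph{Step 1: the first fifteen generators.} Take $S_2=\operatorname{diag}(1,0)$ and
\[S_0+tS_1=\begin{pmatrix}\alpha+\beta t&\gamma\\ \gamma&t-\mu\end{pmatrix}.\]
A Schur complement gives
\[\theta_q=\pm\prod_i(t_i-\mu)\cdot\Pf\Big(A_2+\bigoplus_i v_i\,\epsilon\Big),\qquad v_i=\alpha+\beta t_i-\frac{\gamma^2}{t_i-\mu}.\]
The functions $1$, $t$, $(t-\mu)^{-1}$, $(t-\mu)^{-2}$ are linearly independent on four points. So $(\alpha,\beta,\gamma,\mu)\mapsto(v_i)$ is dominant, and $R$ contains all coefficients of the last Pfaffian as a polynomial in $v$. These coefficients are $1$,
\[z_i,\qquad z_iz_j-d_{ij},\qquad z_iz_jz_m-z_id_{jm}-z_jd_{im}-z_md_{ij}+\tau_{ijm},\]
and $\Pf(A_2)$, whose $c$-part is $-\sum c_\nu$. One reads them off from the formal identity
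\begin{equation}\label{eq:exp}
\det(1+Y)^{1/2}=\exp\big(\tfrac12\tr\log(1+Y)\big).
\end{equation}
Thus $R$ contains all $z_i,d_{ij},\tau_{ijm}$ and $\sum c_\nu$.

\smallskip
\emph{Step 2: the last generator.} By Lemma~\ref{lem:h}, all sixteen generators of $R$ have degree at most $3$ in $B$, except $\Pf(A_2)$ and $h_{22}$, which have degree $4$. To prove \eqref{eq:R} it remains to compute the $c$-part of $h_{22}$. Take
\[S_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad S_2=\begin{pmatrix}1&0\\0&1\end{pmatrix},\]
so that $q=u_2^2-u_0^2-u_1^2$. The matrices $N_i=S_0+t_iS_1$ are symmetric and traceless, and $N_i^{-1}=-N_i/\det N_i$.

Apply \eqref{eq:exp} to the matrix $Y$ with blocks $B_{ij}\otimes N_i^{-1}$. We find that the degree $4$ component of $\theta_q$ has $c$-part
\[\pm\sum_{\nu=(i,j,m,n)}\tr(N_iN_jN_mN_n)\,c_\nu .\]
With $g_{ij}=\frac12\tr(N_iN_j)=1+t_it_j$, we have
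\[\tfrac12\tr(N_iN_jN_mN_n)=g_{ij}g_{mn}-g_{im}g_{jn}+g_{in}g_{jm}=\kappa-2\lambda_\nu ,\]
where $\kappa$ does not depend on $\nu$.

In the degree $4$ component of $\Phi(f,q)$, the $c_\nu$ occur only through $\Pf(A_2)$. Since $\disc(q)\,q_{22}\ne0$, equation \eqref{eq:h} shows that the $c$-part of $h_{22}$ is a non-zero multiple of $\sum\lambda_\nu c_\nu$ modulo $\sum c_\nu$. This proves \eqref{eq:R}.

\smallskip
\emph{Step 3: the degree.} Fix general values of $z,d,\tau$. Dividing by square roots of the $d_{ij}$ turns the off-diagonal blocks into elements $u_{ij}\in\SL_2$ with $u_{ji}=u_{ij}^{-1}$. Using the first three factors of $\SL_2^4$, we arrange that $u_{14}=u_{24}=u_{34}=1$. What remains is the triple $(X,Y,Z)=(u_{12},u_{23},u_{31})$ up to simultaneous conjugation.

Up to non-zero constants, the four $\tau$'s are the traces of $X$, $Y$, $Z$, $XYZ$, and the three $c_\nu$ are
\[w_1=\tr XY,\qquad w_2=\tr YZ,\qquad w_3=\tr ZX .\]
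By the theorem of Fricke and Vogt \cite{Gol}, these seven traces identify $\SL_2^3/\!/\SL_2$ with a hypersurface
\[w_1w_2w_3+w_1^2+w_2^2+w_3^2=\rho_1w_1+\rho_2w_2+\rho_3w_3+\rho_0,\]
where the $\rho_i$ are polynomials in the first four traces. The fibre over $(z,d,\tau)$ is therefore a reduced affine cubic surface in the coordinates $c_\nu$, with leading term a non-zero multiple of $c_1c_2c_3$.

Fixing the last two generators in \eqref{eq:R} intersects this surface with a general line of direction
\[(\lambda_2-\lambda_3,\ \lambda_3-\lambda_1,\ \lambda_1-\lambda_2).\]
Each entry has the form $\pm(t_i-t_j)(t_m-t_n)$ with distinct indices, so is non-zero. Hence the cubic term does not vanish in this direction, and the line meets the surface in exactly three points.
\end{proof}

\section{Completion of the proof}\label{sec:proof}

Part (1) of Theorem~\ref{thm:main} is Lemma~\ref{lem:theta}. The definitions of $M$ and $J_\pi(W)$ do not involve $b$, so $\vartheta$ is Galois equivariant and is defined over $k$.

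Let $d=3$, and let $l_{ij}$ and $q_j$ be the equations $x_{\ell_{ij}}$ and $x_{Q_j}$. On $\ell_{ij}$, the groups $H^1$ of Section~\ref{sec:bundles} have dimension one, and $P\in\sV$ acts by $l_{ij}(P)$. On $Q_j$ they have dimension two, and $P$ acts by a matrix of linear forms with determinant $q_j(P)$. Any such matrix for a smooth conic is equivalent to a symmetric one. Hence
\[\Theta_{E_i}=1,\qquad\Theta_{\ell_{ij}}=f(l_{ij})^2,\qquad\Theta_{Q_j}=\theta_{q_j}^2 .\]
By Lemma~\ref{lem:theta}, $\vartheta$ is given by the vector $(1,f(l_{ij}),\theta_{q_j})$. With the coordinates $\theta_{E_i}$ normalized to $1$, the torus $\QQQ$ is the open torus of $\PP(1^{15},2^6)$.

In the dual plane, the fifteen points $l_{ij}$ are the nodes of a union of six lines, with five on each line. A quartic vanishing at all of them contains all six lines and is zero. So the values $f(l_{ij})$ are linear coordinates on the space of quartics.

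The $q_j$ are non-singular and form a basis of the quadratic forms. By \eqref{eq:h}, the map $\vartheta$ therefore differs from $(f,h)$ by an automorphism of $\PP(1^{15},2^6)$. By Lemma~\ref{lem:degree} it is dominant of degree $3$.

Now let $d=2$, and choose $b$ to factor through $S_3$. By Lemma~\ref{lem:M}, the spaces $M$ for $S$ and for $S_3$ are birational. The map $\vartheta$ for $S_3$ is the map $\vartheta$ for $S$ followed by the injection of Lemma~\ref{lem:contained}. Thus $\vartheta$ has degree $3$ onto its image, which has dimension $20$.

It follows that $\dim V\ge 20+\dim T=28$. But $V$ is closed in $\mathcal F\cap\Gm^{56}$, which is irreducible of dimension $28$. So the two are equal and $\vartheta$ is dominant. This proves part (2) and the first assertion of part (3).

\begin{lemma}
For general $W\in M$, the bundles $W,W^+,W^-$ are three distinct points of $M$ with the same image under $\vartheta$.
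\end{lemma}

\begin{proof}
We work on $\PP^2$. The bundle $W$ is trivial on a line, so its second Stiefel--Whitney class vanishes and it comes from a $\Spin_8$-bundle.

The $\Spin_8$-bundles of a given charge with a trivialization on a fixed line form an irreducible variety \cite{BFG}. So the stack of those of charge $4$ which are trivial on some line is irreducible. Triality acts on this stack and permutes the three associated bundles of rank $8$. The condition that the first of them lies in $M$ is open and non-empty. For a general $\Spin_8$-bundle, all three therefore lie in $M$.

A $\Spin_8$-bundle on $\PP^1$ is trivial if and only if any one of the three associated bundles is. Hence $W,W^+,W^-$ have the same sets $J_\pi$.

To prove that they are distinct it suffices, by triality and semicontinuity, to give one point of the stack with $\Hom(W,W^+)=0$. Take stable bundles $F_1,F_2$ of rank two with $(c_1,c_2)=(0,2)$. They are trivial on a general line by the Grauert--M\"ulich theorem. The map $\SL_2^4\to\Spin_8$, applied to $(F_1,\OO^2,F_2,\OO^2)$, gives a bundle of charge $4$ with
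\[W=F_1^{2}\oplus F_2^{2},\qquad W^+=(F_1\otimes F_2)\oplus\OO^4 .\]

The bundle $\Sym^2F_i$ is polystable of rank three and degree zero. It has no sections, hence no summand of rank one, and so it is stable. Therefore $H^0(\Sym^2F_i\otimes F_j)=0$. Together with $H^0(F_j)=0$, this gives $\Hom(W,W^+)=0$.
\end{proof}

Since $\vartheta$ has degree $3$, these three bundles form the whole fibre. This completes the proof of Theorem~\ref{thm:main}.

\section{Torsors and rational points}\label{sec:points}

We return to the ground field $k$. Let $U\subset S$ be the complement of the lines. By \eqref{eq:points}, an effective zero-cycle of degree $m$ on $U$ gives a $k$-point of $\QQQ^{(m)}$.

\begin{proof}[Proof of Corollary~\ref{cor}]
Multiplication of values shows that $[\QQQ^{(m)}]=m[\QQQ^{(1)}]$ in $H^1(k,Q)$. The natural map $U\to\QQQ^{(1)}$ induces an isomorphism on groups of invertible functions over $\bar k$. Thus $\QQQ^{(1)}$ is trivial if and only if $\bar k^*\to\bar k[U]^*$ has a Galois equivariant retraction. As $\Pic(\bar U)=0$, this holds if and only if $S$ has a universal torsor \cite[\S2.2]{CTS}.

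For $d=3$, the intersection of $S$ with a general line in $\PP^3$ shows that $\QQQ^{(3)}$ is trivial. Hence $V/T=\QQQ^{(4)}\cong\QQQ^{(1)}$, which gives the first assertion.

For $d=2$, two general fibres of the anticanonical double cover form a zero-cycle of degree $4$ on $U$, and so give a $k$-point of $V/T$. We use this point to identify $\QQQ^{(4)}$ with $Q$. The torus $Q$ is the quotient by $T$ of the quasi-trivial torus with character group $\ZZ^\LL$. Restricting this quotient map gives a $T$-torsor over $V/T$.

By Theorem~\ref{thm:main}, every twist of this torsor is open in the cone over a $k$-form of the Freudenthal variety. Such a form is a projective homogeneous space. Over a number field it satisfies the Hasse principle \cite{Har}, and it is rational once it has a point. So all twists satisfy the Hasse principle and weak approximation.

For a torsor under a torus over a smooth geometrically rational variety, the Brauer--Manin set of a smooth compactification of the base lies in the closure of the images of the families of local points on the twists \cite[\S2]{HW}. The density assertion follows.
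\end{proof}

\begin{example}[Equations in degree $2$]
Fix $P_1,P_2,P_3\in U(\bar k)$. By \eqref{eq:points} and Theorem~\ref{thm:main}(2), the diagonal map
\[(x_\ell)_\ell\longmapsto\big(x_\ell\,x_\ell(P_1)\,x_\ell(P_2)\,x_\ell(P_3)\big)_\ell\]
embeds the universal torsor in the closure of $V$, which is the Freudenthal cone up to the rescaling of Lemma~\ref{lem:contained}. This recovers the embedding theorem of \cite{Der,SS07} in degree $2$. By Lemma~\ref{lem:theta}, the image of a point $P\in U$ in $V/T$ is the value of $\vartheta$ at the degenerate sheaf $(I_P\oplus I_{P_1}\oplus I_{P_2}\oplus I_{P_3})^{2}$.
\end{example}

In degree $1$ the conic fibrations have seven singular fibres, so \eqref{eq:lagrange} gives one relation for divisors of degree $5$. The torus quotient of the adjoint variety of $\mathbf E_8$ has dimension $49$. Bundles of charge $5$ under a simple group $G$ with dual Coxeter number $h^\vee$ have expected dimension $10h^\vee-\dim G$. This is $52$ for $\mathbf E_8$ and at most $47$ otherwise. Thus one should not expect a finite map as in Theorem~\ref{thm:main}. We do not know whether $\mathbf E_8$-bundles dominate the quotient.

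\end{document}
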